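# Pathwidth Parameterized by Feedback Vertex Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an optimal path decomposition of an $n$-vertex graph $G$ can be computed deterministically in $2^{O(\mathsf{fvn}(G))}\cdot n^{O(1)}$ time, where $\mathsf{fvn}(G)$ is the feedback vertex number of $G$. Chapelle, Liedloff, Todinca, and Villanger [Discrete Applied Mathematics '17] obtained such bounds for treewidth and pathwidth in terms of the vertex cover number, and asked whether the feedback vertex number suffices. Molter, Zehavi, and Zivan [ICALP '25] answered the question for treewidth. We answer it for pathwidth, where, to our knowledge, even fixed-parameter tractability was open. The parameter cannot be lowered to treewidth unless FPT = W[1], by a recent result of Jacobsen et al.

## 1 Introduction

*Pathwidth* measures how many vertices must be kept in memory when a graph is swept from one end to the other. Robertson and Seymour [19] introduced it in the first paper of their series on graph minors. It equals the vertex separation number [13] and is one less than the node search number [14]. Computing it is NP-hard [1].

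Exact algorithms have come from two directions. The first takes the width itself as the parameter. The work of Bodlaender [4] and of Bodlaender and Kloks [6] gives linear time for every fixed width, and Fürer [10] obtained the bound $2^{O(\mathsf{pw}(G)^2)}\cdot n$.

The second direction restricts the structure of the input. Trees can be handled in linear time [9], but one additional edge already calls for an elaborate algorithm [8]. Bodlaender and Kloks [6] gave a polynomial-time algorithm for graphs of bounded treewidth, with a degree that grows with the treewidth. Jacobsen et al. [12] recently showed that this growth is unavoidable unless FPT = W[1].

This leads to parameters larger than treewidth. Chapelle et al. [7] computed both treewidth and pathwidth in $3^{\mathsf{vcn}(G)}\cdot n^{O(1)}$ time, where $\mathsf{vcn}(G)$ is the vertex cover number. They closed by asking for a single exponential algorithm in the *feedback vertex number*, the least number of vertices whose deletion leaves a forest.

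Molter, Zehavi, and Zivan [18] gave such an algorithm for treewidth. There, only the running time was at stake, because treewidth is at most $\mathsf{fvn}(G)+1$. Forests have unbounded pathwidth, so for pathwidth it is not clear that any fixed-parameter algorithm exists.

### 1.1 Our Contribution

**Theorem 1.1.** *There is a deterministic algorithm that computes a path decomposition of minimum width for an $n$-vertex graph $G$ in $2^{O(\mathsf{fvn}(G))}\cdot n^{O(1)}$ time.*

For this parameter, the algorithm of [6] has an exponent of $n$ that grows with $\mathsf{fvn}(G)$, and the algorithm of [10] gives $2^{O((\mathsf{fvn}(G)+\log n)^2)}$. Theorem 1.1 improves on both. It also extends the single exponential bound of [7] to a smaller parameter, at the price of a larger base.

The edge search number of a graph is the pathwidth of the graph obtained by subdividing every edge twice [9]. Subdivision does not change the feedback vertex number, so we obtain the following.

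**Corollary 1.2.** *The vertex separation number, the node search number, and the edge search number can be computed in $2^{O(\mathsf{fvn}(G))}\cdot n^{O(1)}$ time.*

Our starting point is the central idea of Molter, Zehavi, and Zivan [18]. Following [7], they classify bags by their *trace* on a feedback vertex set. They recover the hardest bags by a deterministic procedure on the forest that reads a short *advice string*, and they charge every advice bit to a bounded quantity. We use this principle with three further ingredients.

- We treat subtrees of the forest in decreasing order of pathwidth, and we modify an optimal decomposition while the advice is read.
- We charge the advice to the feedback vertex set and to a small family of paths given by Menger's theorem.
- We give a polynomial-time test for whether two bags with the same trace can be transformed into each other.

### 1.2 Further Related Work

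Bodlaender, Jansen, and Kratsch [5] gave polynomial kernels for pathwidth under several parameters larger than the feedback vertex number. Groenland et al. [11] approximate pathwidth on graphs of small treewidth.

We reprove three known tools in the form we need. Lemma 4.3 is the monotonicity of graph searching [17], with the proof of Bienstock and Seymour [3]. Lemma 4.4 is the existence of linked decompositions, due to Thomas [21] for trees and Lagergren [16] for paths; see also [2]. The advances of Section 4.3 are simple cases of Tamaki's commitments [20].

## 2 Algorithm Overview

Let $S$ be a feedback vertex set of size $k$, and let $w$ be the allowed bag size. We may assume $w\le k+O(\log n)$, so we can afford $2^{O(w+k)}\cdot n^{O(1)}$ time.

### 2.1 Why Traces Are Not Enough

A position in a path decomposition is described by a *state*, which says whether each vertex is not yet introduced, in the bag, or forgotten. There are at most $3^k$ traces of states on $S$. However, a subtree that needs $g$ places in the bag can be processed only when $g$ places are free. Whether it comes before or after a crowded bag may therefore have been decided far away, and this decision cannot be changed locally.

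### 2.2 Decoding a State From the Outside In

Every position lies in a nested sequence of intervals, one for each $g$, in whose interior fewer than $g$ places are free. At the ends of such an interval, subtrees that need at most $g$ places can still be rearranged.

Our *decoder* goes through these intervals from the outside in. It makes the rearrangements that it knows to be safe, and it asks for advice about subtrees that are about to become too large to move. A positive answer typically reveals that some vertex of $S$ has already been introduced, which settles many other subtrees at no cost.

### 2.3 Postponing Questions

One kind of question could be asked about many subtrees in each of many intervals, always with a negative answer. We do not ask it. Instead, the decomposition is modified without informing the decoder, which catches up in the next interval if it has to. This keeps the advice at $O(w+k)$ bits.

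### 2.4 Organization of the Paper

Sections 3 and 4 introduce notation and the main concepts. Section 5 presents the main algorithm, and Sections 6 and 7 provide its two subroutines. Section 8 proves Theorem 1.1, and Section 9 concludes.

## 3 Preliminaries

Graphs are finite and simple. For a vertex set $J$, we write $N(J)$ for the set of vertices outside $J$ with a neighbor in $J$. We identify vertex sets with the subgraphs they induce.

A *path decomposition* is a sequence of vertex sets, called *bags*, such that every vertex lies in a nonempty interval of bags and the ends of every edge share a bag. The *weight* $\omega(G)=\mathsf{pw}(G)+1$ is the minimum, over all path decompositions, of the largest bag size. Weight does not increase under taking subgraphs.

**Theorem 3.1** ([9], with [13]). *For $g\ge2$, a tree $T$ has weight at least $g+1$ if and only if it has a vertex $q$ such that at least three components of $T-q$ have weight at least $g$. An optimal path decomposition of a tree can be computed in polynomial time.*

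In particular, an $n$-vertex forest has weight at most $2+\log_3 n$.

**Theorem 3.2** ([15]). *A minimum feedback vertex set can be computed deterministically in $2^{O(\mathsf{fvn}(G))}\cdot n^{O(1)}$ time.*

From now on we fix $G=(V,E)$, a feedback vertex set $S$ of size $k$, the forest $F=G-S$, and an integer $w\ge1$. A *branch* is a component of $F$, or a component of $F-z$ for some vertex $z$.

## 4 Main Concepts for the Algorithm

### 4.1 States, Traces, and Walks

**Definition 4.1 (State).** A *state* is a map $\phi\colon V\to\{0,1,2\}$ such that no edge joins a vertex of value $0$ to a vertex of value $2$. Its *bag* is $\phi^{-1}(1)$, its *order* $|\phi|$ is the size of the bag, and its *trace* is its restriction to $S$.

The values mean "not yet introduced", "in the bag", and "forgotten". We compare states pointwise. The pointwise maximum $\phi\vee\psi$ and minimum $\phi\wedge\psi$ are states, and
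$$|\phi\vee\psi|+|\phi\wedge\psi|=|\phi|+|\psi|. \tag{1}$$
We write $\mathbf0$ and $\mathbf2$ for the least and the greatest state. For $J\subseteq V$, the state $\lceil J\rceil$ has value $2$ on $J$, value $1$ on $N(J)$, and value $0$ elsewhere.

Replacing every state $\phi$ by $2-\phi$ and reversing time is a symmetry. Every definition, instruction, and statement below thus has a *mirror image*, which we use without restating it.

**Definition 4.2 (Walk, Layout).** A *step* changes the value of one vertex by one. A *walk* is a sequence of states of order at most $w$ in which consecutive states are equal or differ by a step. It is *monotone* if no value ever decreases. A *layout* is a monotone walk from $\mathbf0$ to $\mathbf2$ without repetitions. Two states are *equivalent* if they are joined by a walk with constant trace.

Layouts are path decompositions that introduce or forget one vertex at a time. Hence a layout exists if and only if $\omega(G)\le w$.

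**Lemma 4.3.** *Let $\psi_0,\dots,\psi_r$ be a walk with $\psi_i\ge\psi_0$ for all $i$. In time polynomial in $r$ and $n$, it can be turned into a monotone walk from $\psi_0$ to a state $\theta\ge\psi_r$ with $|\theta|\le|\psi_r|$. A constant trace is preserved.*

*Proof.* We maintain that all states are at least $\psi_0$, and that $\sum_v\max\{0,\psi_i(v)-\psi_{i-1}(v)\}\le1$ for all $i\ge1$. Suppose $\psi_{i-1}\not\le\psi_i$, so that $i\ge2$.

If $|\psi_{i-1}\vee\psi_i|<|\psi_i|$, replace $\psi_i$ by $\psi_{i-1}\vee\psi_i$. Otherwise (1) gives $|\psi_{i-1}\wedge\psi_i|\le|\psi_{i-1}|$, and we replace $\psi_{i-1}$ by $\psi_{i-1}\wedge\psi_i$.

Both replacements keep the maintained conditions and increase no order. The pair (sum of all orders, sum of all values) decreases lexicographically. After polynomially many replacements the sequence is a monotone walk. ∎

### 4.2 Linked Layouts

A layout $\phi_0,\dots,\phi_{2n}$ is *linked* if, for all $a\le b$, there are $\min_{a\le i\le b}|\phi_i|$ disjoint paths from the bag of $\phi_a$ to the bag of $\phi_b$.

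**Lemma 4.4.** *If $\omega(G)\le w$, then there is a linked layout.*

*Proof.* Take a layout that minimizes the sum of the orders. Fix $a\le b$ and let $m=\min_{a\le i\le b}|\phi_i|$. Let $\psi$ have minimum order subject to $\phi_a\le\psi\le\phi_b$, and suppose $|\psi|<m$. Replace $\phi_a,\dots,\phi_b$ by
$$\phi_a\wedge\psi,\ \dots,\ \phi_b\wedge\psi=\psi=\phi_a\vee\psi,\ \dots,\ \phi_b\vee\psi$$
and delete repetitions. Each old step survives in exactly one half. So each $\phi_i$ with $a<i\le b$ is replaced by $\phi_i\wedge\psi$ or $\phi_i\vee\psi$, and by (1) its order does not grow. One of them is replaced by $\psi$, so the sum of the orders drops, a contradiction. Thus $|\psi|\ge m$.

Now let $Y=\{v:\phi_a(v)\le1\le\phi_b(v)\}$, and let $Z\subseteq Y$ separate the two bags in $G[Y]$. Assign value $1$ to $Z$. Assign value $2$ to $\phi_a^{-1}(2)$ and to the components of $G[Y]-Z$ that meet the bag of $\phi_a$. Assign value $0$ to the rest.

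Those components avoid the bag of $\phi_b$, so $\phi_b=2$ on them. We therefore obtain a state between $\phi_a$ and $\phi_b$, and $|Z|\ge m$. Menger's theorem gives the paths. ∎

### 4.3 Modifications of States

**Definition 4.5 (Advance).** A set $J\subseteq V(F)$ is an *advance* of a state $\phi$ in the following two cases.

1. $J$ is a tree, $\phi=0$ on $J$, and $\phi\ge1$ on $N(J)$. The *cost* is $\omega(J)$.
2. $J=\{x\}$, $\phi(x)=1$, and $x$ has at most one neighbor of value $0$, which must lie in $F$. The *cost* is the number of such neighbors.

The mirror image of an advance is a *retreat*.

**Lemma 4.6.** *Let $J$ be an advance of $\phi$ of cost $c$, and let $\psi\ge\phi$. Then $\psi\vee\lceil J\rceil$ has the trace of $\psi$ and order at most $|\psi|$. If $|\psi|+c\le w$, then it is equivalent to $\psi$.*

*Proof.* In the first case, only values on $J$ change, and they become $2$. To get a walk, take an optimal layout of the tree $J$ and form, on $J$, the maximum of each of its states with $\psi$.

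In the second case, nothing changes if $\psi(x)=2$. Otherwise we introduce the neighbor of $x$ that has value $0$ in $\psi$, if there is one, and then forget $x$. ∎

## 5 The Main Algorithm

The algorithm rests on two propositions, whose proofs we postpone to Sections 6 and 7.

**Proposition 5.1.** *In $2^{O(w+k)}\cdot n^{O(1)}$ time we can compute a family $\mathcal C$ of states of order at most $w$ with the following property. If $\omega(G)\le w$, then there is a walk from $\mathbf0$ to $\mathbf2$ in which every step at a vertex of $S$ joins two members of $\mathcal C$.*

**Proposition 5.2.** *Given a state $\phi$ of order at most $w$, we can compute in polynomial time a state $\mathsf{canon}(\phi)$ and a walk of constant trace from $\phi$ to it. The state $\mathsf{canon}(\phi)$ depends only on the equivalence class of $\phi$.*

> **Algorithm 1 (Pathwidth).**
> **Input:** $G$, $S$, and $w$. **Output:** A layout, or "no".
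>
> 1. Compute $\mathcal C$.
> 2. Build a graph $\Gamma$ on the states $\mathsf{canon}(\phi)$ with $\phi\in\mathcal C\cup\{\mathbf0,\mathbf2\}$. Whenever $\phi,\psi\in\mathcal C$ differ by a step, join $\mathsf{canon}(\phi)$ and $\mathsf{canon}(\psi)$.
> 3. If $\Gamma$ has no path from $\mathsf{canon}(\mathbf0)$ to $\mathsf{canon}(\mathbf2)$, output "no". Otherwise, expand such a path into a walk from $\mathbf0$ to $\mathbf2$ and apply Lemma 4.3.

## 6 Computing the Candidate States

Until Section 6.5 we assume $\omega(G)\le w$ and fix a linked layout $\phi_0,\dots,\phi_{2n}$.

### 6.1 Setup

For $1\le g\le w$, a *$g$-interval* is an interval $[a,b]$ with $a<b$ such that $\phi_a$ and $\phi_b$ have order at most $w-g$ and all states strictly between them have larger order. Every step lies in exactly one $g$-interval. For $g\ge2$, every $g$-interval is a union of $(g-1)$-intervals.

We describe a dialogue between a deterministic *decoder*, which knows only $G$, $S$, and $w$, and an *adviser*, which knows the layout and answers yes/no questions. There is one *run* of the dialogue for each $1$-interval.

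A run has *stages* $g=w,w-1,\dots,1$. In stage $g$, we let $[a,b]$ be the $g$-interval that contains the given $1$-interval, and we write $\alpha=\phi_a$ and $\beta=\phi_b$. A subtree of $F$ is *heavy* if its weight is at least $g$.

**The adviser's data.** The adviser keeps a *working copy* $\tilde\phi_i$ for each $i\in[a,b]$, initially equal to $\phi_i$. A set $D\subseteq V(F)$ is *past* if $\tilde\phi_a=2$ on $D$, *future* if $\tilde\phi_b=0$ on $D$, and *mixed* otherwise. It is *originally past* if $\alpha=2$ on $D$, and *originally future* if $\beta=0$ on $D$. The last two properties persist in later stages, because the intervals shrink.

**The decoder's data.** The decoder keeps states $A\le B$, which will bound all working copies, and a set $U\subseteq V(F)$ on which $A=0$ and $B=2$. Initially $A=\mathbf0$, $B=\mathbf2$, and $U=V(F)$.

To *raise* a set $J$ on which $B=2$, we replace $A$ and every working copy by its maximum with $\lceil J\rceil$, and we remove $J\cup N(J)$ from $U$. The mirror operation, which changes $B$, is *lowering*.

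We use the following terms.

- A vertex $v$ of $F$ is *settled* if $A(v)=B(v)\ne1$. A *region* is a component of the forest of unsettled vertices.
- A *pin* is an unsettled vertex of $F$ outside $U$. It is *neutral*, *forward*, *backward*, or *fixed* if $(A(v),B(v))$ is $(0,2)$, $(1,2)$, $(0,1)$, or $(1,1)$, respectively.
- A *piece* is a component of $F[U]$. Its neighbors in $F$ are pins, and we call them *its pins*. Every piece will have at most two pins. A piece with at most one pin is *pendant*, and it is a branch.

**Definition 6.1 (Pivot).** Let $Y$ be a piece with $p\le2$ pins. A vertex $q\in Y$ is a *pivot* if both of the following hold.

1. If $p=2$, then $q$ lies on the path between the pins.
2. If $g\ge2$, then at least $3-p$ components of $Y-q$ are heavy and not adjacent to a pin of $Y$.

In stage $1$, every piece has a pivot.

**Observation 6.2.** *Let $g\ge2$ and let $Y$ be a piece without a pivot. If $Y$ has two pins, it contains no heavy branch. If it has one pin, the heavy branches in it form a chain under inclusion. If it has no pin, it does not contain three disjoint heavy branches. In all cases $\omega(Y)\le g$.*

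*Proof.* With two pins, a heavy branch in $Y$ avoids the path between the pins, and the nearest vertex of that path is a pivot. With one pin, root $Y$ at the pin. The branches in $Y$ are then its rooted subtrees, and the lowest common ancestor of two disjoint heavy ones is a pivot. With no pin, the vertex that separates three disjoint heavy branches from each other is a pivot.

If $\omega(Y)>g$, Theorem 3.1 gives a vertex $q$ such that $Y-q$ has three heavy components. If $Y$ has at most one pin, then $q$ is a pivot. Otherwise one of these components is a heavy branch. ∎

### 6.2 Algorithm

A *token* is a region with exactly one heavy piece and exactly one pin, this pin being forward or backward. Tokens are the places where we postpone questions. We describe the case of a forward pin.

**Secret jumps.** Let $T$ be a token with forward pin $z_1$ at the end of a stage $g\ge2$. No piece will have a pivot at that time. So the heavy piece of $T$ contains a unique smallest heavy branch $H$.

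Let $z_1,\dots,z_m$ be the path from $z_1$ to the neighbor of $H$ in $F$. Deleting the edges of this path and the edge from $z_m$ to $H$ splits $T$ into *blocks* $T_1,\dots,T_m,T_{m+1}$, where $z_i\in T_i$ and $T_{m+1}=H$. A block is *ready* for a set $P\subseteq S$ if all its neighbors in $S$ lie in $P$. Define
$$\mathsf{jump}(T,P)=\begin{cases}T&\text{if all blocks are ready for }P,\\ T\setminus T_i&\text{if }i\le m\text{ and }T_i\text{ is the only block not ready for }P,\\ \emptyset&\text{otherwise.}\end{cases}$$
This set grows with $P$. If it is nonempty, it contains $H$.

In the *secret jump* of $T$, the adviser takes $P=\{s\in S:\alpha(s)\ge1\}$ and replaces every working copy by its maximum with $\lceil\mathsf{jump}(T,P)\rceil$. The decoder is told nothing. It only stores $T$ and its blocks as a *pending* token.

**Resolving a token.** The decoder keeps a set $P^-\subseteq S$, initially empty, and a second such set for backward tokens. To *resolve* a pending token $T$, it does the following while $\mathsf{jump}(T,P^-)=\emptyset$.

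- Take the first and the last block that are not ready for $P^-$; they may coincide. Ask whether they are ready for the set $P$ used in the secret jump.
- If one of them is, add its neighbors in $S$ to $P^-$. Otherwise, leave the loop.

The decoder then raises $\mathsf{jump}(T,P^-)$, and $T$ is no longer pending.

We always have $P^-\subseteq P$, since $P$ grows from stage to stage. If the decoder leaves the loop after negative answers, then two blocks, or the block $H$, are not ready for $P$. In that case the secret jump was empty.

> **Algorithm 2 (Stage $g$ of the decoder).**
> Repeat Steps 1–5. Ties are broken in a fixed way, and every instruction includes its mirror image.
>
> 1. If a piece, or a set consisting of one forward pin, is an advance of $A$ of cost at most $g$, then raise it and start the next iteration. We call this a *push*.
> 2. Select a piece $Y$ that has a pivot. If there is none, select a heavy pendant piece $Y$ that is not marked and does not lie in a token. If there is none either, go to Step 6.
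> 3. If $Y$ lies in a pending token, resolve it. If this raises a nonempty set, start the next iteration.
> 4. Suppose $Y$ has a pivot. For each pin $x$ of $Y$, let $J_x$ consist of $x$ and all pieces other than $Y$ that have $x$ as a pin. Ask the following questions and act on the first positive answer only.
>    - Is $Y$ past? If so, raise $Y$.
>    - For each pin $x$ of $Y$ with $A(x)=0$: is $\tilde\phi_a(x)\ge1$? If so, set $A(x)=1$.
>    - For each pin $x$ of $Y$: is $J_x$ past? If so, raise $J_x$.
>
>    If these questions and their mirror images all get negative answers, remove a pivot of $Y$ from $U$. We call this a *promotion*.
> 5. Suppose $Y$ has no pivot, and let $\mathcal Y=\{Y\}$. If the region of $Y$ has exactly one pin and this pin is forward or backward, add a second heavy piece of the region to $\mathcal Y$. One exists, since the region is not a token. Ask whether each member of $\mathcal Y$ is past or future. If one is, raise or lower it. Otherwise, *mark* all members of $\mathcal Y$.
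> 6. All old tokens cease to be pending. If $g\ge2$, every current token receives its secret jump and becomes pending. The stage ends.

At the end of a stage, no piece has a pivot, and every heavy pendant piece is marked or lies in a token. At the end of stage $1$ we have $U=\emptyset$.

### 6.3 Correctness

Call a region *faithful* if $\tilde\phi_i=(\phi_i\vee A)\wedge B$ holds on it for all $i\in[a,b]$. A new pin $y$ *replaces* a pin $x$ if $y$ lay in a piece with pin $x$ and the operation that creates $y$ settles the path from $x$ to $y$, except for $y$.

**Lemma 6.3.** *The following hold throughout every run.*

1. *The working copies form a monotone walk between $A$ and $B$. Each $\tilde\phi_i$ has the trace of $\phi_i$ and order at most $|\phi_i|$. Within a stage, $\tilde\phi_a$ and $\tilde\phi_b$ stay in their equivalence classes.*
2. *Every piece has at most two pins. Every pin is created by a promotion or replaces an older pin, and no pin is replaced twice.*
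3. *Every region outside the pending tokens is past, future, or faithful. A faithful region stays faithful until it receives a nonempty secret jump.*

*Proof.* First consider a pending token $T$ with a forward pin. Operations on other regions do not change $A$ or $B$ on $T$. So, until it is resolved, $T$ is changed only by pushes. These are raises, because $B=2$ on $T$ and each of its pieces has a pin.

The branch $H$ has weight greater than $g$ in the current stage, so no piece containing it is pushed. Hence the unsettled part of $T$ is empty or is a region with a single pin. This pin is some $z_j$, or else the whole region lies in $H$.

(1) Taking the maximum with a fixed state preserves monotone walks. For a push, we apply Lemma 4.6, noting that $\tilde\phi_a$ and $\tilde\phi_b$ have order at most $w-g$.

For a secret jump, let $A'$ arise from $A$ by setting the values on $P$ to $1$. Then $A'$ is below all working copies. The jump is a sequence of advances starting from $A'$:

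- For $T\setminus T_i$, we go through $j=1,\dots,i-1$ and take the components of $T_j-z_j$ and then $\{z_j\}$. Finally we take $T_{i+1}\cup\dots\cup T_{m+1}$.
- For $T$, we take all its pieces and then $\{z_1\}$.

Each advance costs at most $g$ by Observation 6.2, so Lemma 4.6 applies again.

No other operation changes a working copy. For Steps 4 and 5 this follows from the answers. For a resolution it holds because $\mathsf{jump}(T,P^-)\subseteq\mathsf{jump}(T,P)$.

(2) A promotion leaves at most two pins per piece, by Definition 6.1. The only other operations that create a pin are pushing a pin, raising $J_x$, resolving a token, and their mirror images. Each creates at most one pin, which replaces an old one. Every resulting piece has the new pin and at most one other.

(3) Raising and lowering preserve faithfulness, because the bound and the working copies receive the same update. The same is true of setting $A(x)=1$ in Step 4. A past region has $B=2$, so the only lowering that can touch it is the push of a piece without pins, which settles the whole region. Thus it suffices to consider a nonempty secret jump in a faithful token $T$.

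If $T$ is resolved, then $\mathsf{jump}(T,P^-)$ is nonempty. Either it equals $\mathsf{jump}(T,P)$, and the remainder of $T$ is faithful, or $\mathsf{jump}(T,P)=T$, and the remainder is past.

If $T$ is still pending at the end of the next stage, then no piece contains $H$, since such a piece would have a pivot. By the first part of the proof, the remainder of $T$ lies in $H$. It is therefore past. ∎

**Lemma 6.4.** *There is a walk from $\mathbf0$ to $\mathbf2$ in which every step at a vertex of $S$ joins two working copies present at the end of some run.*

*Proof.* Call a walk *good* if its steps at $S$ have this property. Two runs with the same $g$-interval are identical up to the end of stage $g$. We show by induction on $g$ that, for every $g$-interval $[a,b]$, the copies $\tilde\phi_a$ and $\tilde\phi_b$ at the start of stage $g$ are joined by a good walk.

By Lemma 6.3(1), it suffices to join their versions at the end of the stage. For $g=1$, the working copies themselves form a good walk. For $g>1$, we concatenate the good walks of the $(g-1)$-intervals in $[a,b]$. The lemma follows by concatenating over all $w$-intervals. ∎

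### 6.4 Bounding the Length of the Advice

Fix a run. We first construct the paths to which we charge its questions.

**Lemma 6.5.** *There is a family of at most $2(w+k)$ paths in $F$, with union $\Sigma$, such that the following hold in every stage.*

1. *On every subtree of $F-\Sigma$, both $\alpha$ and $\beta$ are constant. If the subtree is heavy, then it is originally past or originally future.*
2. *Along each path, each of $\alpha$ and $\beta$ is monotone and takes the value $1$ at most once.*
3. *If $g=1$, every vertex $v$ of $F$ that is not an end of a path has $\alpha(v)\ge1$ or $\beta(v)\le1$.*

*Proof.* Fix a step $\phi_t\to\phi_{t+1}$ in the $1$-interval of the run. For $0\le j\le|\phi_t|$, let $a_j\le t$ be the last time with order at most $j$. In every stage, $a$ is one of these times.

For $j\ge1$, the states at times $a_{j-1}+1,\dots,a_j$ have order at least $j$, and the first and last have order exactly $j$. Linkedness gives $j$ disjoint paths between these two bags. Each path meets each of the two bags exactly once. So all its vertices but the first have value $0$ at time $a_{j-1}+1$, and all but the last have value $2$ at time $a_j$.

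The bag at time $a_{j-1}+1$ consists of the bag at time $a_{j-1}$ and one new vertex. Hence the paths concatenate to at most $w$ disjoint paths that end in the bag of $\phi_t$. They have the following properties.

- They cover the bag of every $\phi_{a_j}$.
- At each time in $(a_{j-1},a_j]$, they contain at least $j$ vertices of the bag.
- Along each of them, $\phi_{a_j}$ reads $2,\dots,2,1,0,\dots,0$ or is identically $0$. Every state above $\phi_t$ is $2$ except possibly at the last vertex.

We construct the mirror family from $\phi_{t+1}$ and delete $S$ from both families. This leaves at most $2(w+k)$ paths, and (2) holds.

A subtree $D$ of $F-\Sigma$ avoids the bags of $\alpha$ and $\beta$, so both are constant on it. Every state strictly between $\alpha$ and $\beta$ has at least $w-g+1$ bag vertices outside $D$. If $\alpha=0$ and $\beta=2$ on $D$, the layout therefore shows $\omega(D)\le g-1$. This proves (1).

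If $g=1$, at most one state lies strictly between $\alpha$ and $\beta$, and it is $\phi_t$ or $\phi_{t+1}$. A vertex with $\alpha(v)=0$ and $\beta(v)=2$ lies in its bag, so it is an end. This proves (3). ∎

From now on, an *end* is an end of one of these paths. There are at most $4(w+k)$ ends. A branch that meets $\Sigma$ contains an end.

Let $R\subseteq V(F)$ contain all ends, and let $K$ be the union of all paths in $F$ between vertices of $R$, including trivial paths. Then $\Sigma\subseteq K$. We use three more terms.

- *Anchors* are the vertices of $R$ and the vertices of degree at least three in $K$.
- *Segments* are the paths that remain when the anchors are deleted from $K$.
- *Twigs* are the components of $F-K$.

There are $O(|R|)$ anchors and segments. Each segment is contained in one of the paths of Lemma 6.5 or is disjoint from $\Sigma$. Parts (1) and (2) of that lemma therefore give the following.

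**Observation 6.6.** *If two vertices of a segment have $\alpha\ge1$, then $\alpha=2$ on all vertices strictly between them and on all twigs adjacent to those vertices.*

At most $w$ pins ever become fixed, since fixed pins stay in the bag of every working copy.

**Lemma 6.7.** *A run has $O(w+k)$ promotions.*

*Proof.* Let $R$ consist of the ends and all vertices that become fixed during the run.

Consider a promotion in a piece $Y$. This piece is heavy and mixed, so its region is faithful by Lemma 6.3(3). By Lemma 6.5(1), $Y$ meets $K$. Moreover:

$(*)$ If a pin $x$ of $Y$ is not an anchor, then $J_x$ is neither originally past nor originally future.

Indeed, suppose $J_x$ is originally past. If $B(x)=2$, then $J_x$ is past. If $B(x)=1$, then $\tilde\phi_a(x)=1$, and $A(x)=0$ because $x$ is not fixed. In both cases Step 4 gets a positive answer.

*All pins of $Y$ lie on $K$.* We prove this by induction over time, together with the following statement.

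$(**)$ If a pin $x$ lies in a twig $C$ and is a pin of a piece that meets $K$, then $C$ is originally past or originally future.

If a pin $x$ of $Y$ lay in a twig $C$, then $J_x\subseteq C$, and $(**)$ would contradict $(*)$. It remains to check $(**)$ when $x$ is created.

Suppose $x$ is promoted. By induction, the pins of its piece lie on $K$. There are at most one of them, as otherwise $x\in K$. If $g\ge2$, only one component of $F-x$ meets $K$, so $C$ contains one of the heavy components required in Definition 6.1. If $g=1$, every subtree is heavy. In both cases $C$ is heavy, and Lemma 6.5(1) applies.

Suppose instead that $x$ replaces $x'$. A piece with pin $x$ that meets $K$ lies in a component of $F-x$ not containing $x'$. Hence $x'\in C$, and $x'$ was a pin of a piece that met $K$. So $(**)$ is inherited from $x'$.

*Feet.* The *foot* of the promotion of $q\in Y$ is the vertex $z$ of $K$ nearest to $q$. It lies in $Y$. The piece $Y$ contains no foot of an earlier promotion. Otherwise the path from that foot to the vertex promoted earlier would leave $Y$ through a pin outside $K$. In particular, all feet are distinct, and $O(w+k)$ of them are anchors.

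If $z$ lies on a segment, then $\alpha(z)\ge1$ or $\beta(z)\le1$ at the time of the promotion. For $g=1$ this is Lemma 6.5(3). For $g\ge2$ it suffices to find a heavy twig adjacent to $z$. If $q\ne z$, we found one above. If $q=z$, then only two components of $F-q$ meet $K$, and those containing pins of $Y$ are among them. So one of the $3-p$ heavy components in Definition 6.1 is a twig.

*Counting on a segment.* By symmetry, it remains to bound the feet with $\alpha(z)\ge1$ on one segment. Suppose such a foot $z$ has three earlier such feet $z_1,z_2,z_3$ on the same side of it, in this order.

Since $z_1\notin Y$, some pin $x$ of $Y$ lies on the segment after $z$ and not after $z_1$. When the later of $z_2$ and $z_3$ became a foot, the two were not in a common piece. So the subpath from $z_2$ to $z_3$ contains a vertex outside $U$.

It follows that $J_x$ consists of vertices strictly between $z$ and $z_3$ and of vertices in twigs adjacent to them. By Observation 6.6, $J_x$ is originally past, contradicting $(*)$.

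Thus each such foot has at most two earlier ones on either side, and the segment has at most five of them. ∎

**Lemma 6.8.** *A run marks $O(w+k)$ pieces.*

*Proof.* When a piece is marked, it is a heavy mixed branch in a faithful region. By Lemma 6.5(1), it contains an end.

Pieces only shrink, so the marked pieces form a forest under inclusion. This forest has $O(w+k)$ leaves, and fewer nodes with two or more children. Let $M$ be a node with exactly one child $D$. We claim that $M\setminus D$ contains a vertex that was promoted or fixed before $D$ was marked.

Otherwise, $M$ was entered only by repeatedly replacing its pin. When $D$ was marked, its region therefore lay in $M$ and had exactly one pin, which was forward or backward. In that iteration, the set $\mathcal Y$ contained a second piece of this region. So $M$ has a second child, a contradiction.

The sets $M\setminus D$ are pairwise disjoint, and Lemma 6.7 finishes the proof. ∎

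A *hit* is an iteration in which Step 4 or Step 5 gets a positive answer. A hit is *overdue* if it raises a set containing a pendant piece $D$ with $\omega(D)>g$ and $A\ge1$ on $N(D)$, or if the mirror image of this happens.

**Lemma 6.9.** *A run has $O(w+k)$ hits that are not overdue.*

*Proof.* Let $\Pi$ be the number of pieces with two pins, plus the sum of $B(v)-A(v)$ over all pins and all vertices of $S$. Initially $\Pi=2k$. A promotion adds at most $3$.

No other operation increases $\Pi$. Indeed, when a pin is replaced, the old pin contributed at least $1$, the new pin contributes $1$, and the number of pieces with two pins does not grow. By Lemma 6.7, it suffices to show that every hit decreases $\Pi$ or is overdue.

Setting $A(x)=1$ decreases $\Pi$. Raising a piece decreases $\Pi$, unless the piece is pendant and $A\ge1$ on its neighborhood. In that case it is an advance of $A$ that was not pushed, so its weight exceeds $g$.

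Now consider raising $J_x$, and let $y$ be the neighbor of $x$ in $Y$. This decreases $\Pi$, unless $A(x)=1$, all pieces in $J_x$ are pendant, and $A\ge1$ on $N(J_x)\setminus\{y\}$. In that case $J_x$ contains a piece, since otherwise $x$ would have been pushed. This piece is an advance of $A$ that was not pushed, so the hit is overdue. ∎

The secret jumps serve only to make the next lemma true.

**Lemma 6.10.** *A run has $O(w+k)$ overdue hits.*

*Proof.* By symmetry, consider an overdue hit in stage $g$ that raises the piece $D$. As $\omega(D)>g$, we have $g<w$. Let $M\supseteq D$ be the piece that contained $D$ at the end of stage $g+1$.

The branch $D$ was heavy in that stage. By Observation 6.2, $M$ is pendant and has weight exactly $g+1$. So $M$ is marked or lies in a token. By the same observation, a marked piece accounts for at most two overdue hits, and Lemma 6.8 bounds these.

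Assume that $M$ lies in a token $T$, with $H$, $z_1,\dots,z_m$, and $T_1,\dots,T_{m+1}$ as in Section 6.2. Then $H\subseteq D$, so $T$ accounts for at most one overdue hit.

If a vertex of $T$ was promoted or fixed in stage $g$ before the hit, we charge the hit to that vertex. If $D$ contains an end, we charge it to that end, which is now settled. There are $O(w+k)$ such charges, so assume that neither case applies.

Then the remainder of $T$ has a single pin, of the same type as at the start of the stage. Since $A\ge1$ on $N(D)$, this is a forward pin. It is some $z_i$, and $D=T_{i+1}\cup\dots\cup T_{m+1}$.

The token was resolved before the hit, and $H$ survived. Hence its secret jump was empty. In particular, $T$ was not past at the end of stage $g+1$, as otherwise all blocks would have been ready. It was not future either, having a forward pin. So $T$ is faithful, and $D$ is originally past in stage $g$.

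Let $\alpha'$ be the state $\alpha$ of stage $g+1$. The branch $D$ avoids $\Sigma$ and was heavy in that stage. By Lemma 6.5(1), it was already originally past then, so all blocks in $D$ were ready. Since the jump was empty, some block before $T_i$ was not ready. We conclude that
$$i\ge2,\qquad \alpha'(z_i)\ge1,\qquad\text{and}\qquad \alpha'\text{ is not identically }2\text{ on }T_1\cup\dots\cup T_{i-1}. \tag{2}$$
Call $z_1,\dots,z_i$ the *route* of the hit.

Starting at a promoted vertex and following the replacements of pins traces out a path in $F$. Let $R$ consist of the ends and the endpoints of these paths. By Lemma 6.7, $|R|=O(w+k)$, and every route lies in $K$.

A vertex can be a non-first vertex of a route only in the stage in which it leaves $U$. It can be a non-last vertex only in the stage in which it is settled. Routes of the same stage are disjoint. So each vertex lies on at most two routes, and $O(w+k)$ routes contain an anchor.

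We show that each segment contains at most three routes. For a route in the segment, $M$ is the component of $F-z_1$ containing $z_2$, so $M$ contains an endpoint of the segment. Pieces are disjoint, so each stage contributes at most two routes.

With four routes, the last one would thus be preceded by two routes from earlier stages. Their last vertices are distinct, satisfy $\alpha'\ge1$, and were outside $U$ at the end of stage $g+1$. Neither lies in $M$, so one of them, $z'$, lies strictly on the other side of $z_1$.

By Observation 6.6, $\alpha'=2$ on $z_1,\dots,z_{i-1}$ and on their adjacent twigs. The component of $F-z_1$ containing $z'$ is not a piece of $T$, because $z'\notin U$. So these vertices and twigs cover $T_1\cup\dots\cup T_{i-1}$, contradicting (2). ∎

**Corollary 6.11.** *There is an absolute constant $c$ such that every run has at most $c(w+k)$ questions and at most $c(w+k)$ pins.*

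*Proof.* Every iteration that reaches Step 4 or Step 5 asks $O(1)$ questions there. It makes a promotion, marks a new piece, or is a hit. By Lemmas 6.7–6.10, there are $O(w+k)$ such iterations.

A round of questions in a resolution either enlarges one of the two sets $P^-$ or ends the resolution with nothing raised. The former happens at most $2k$ times. The latter is followed by Step 4 or Step 5.

Finally, by Lemma 6.3(2), there are at most as many pins as promotions. ∎

### 6.5 Putting the Pieces Together

*Proof of Proposition 5.1.* Run the decoder on every bit string of length $c(w+k)$, reading the answers from the string. Discard a string if the bits run out, if $A\le B$ is violated, or if more than $c(w+k)$ pins appear.

Each execution takes polynomial time. A single iteration does so by Theorem 3.1, and an iteration without questions changes $A$ or $B$, resolves a token, or ends a stage.

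At the end we have $U=\emptyset$, so $A$ and $B$ differ on at most $k+c(w+k)$ vertices. Add to $\mathcal C$ all states between $A$ and $B$ of order at most $w$. The total time is $2^{O(w+k)}\cdot n^{O(1)}$.

If $\omega(G)\le w$, then by Corollary 6.11 every run is reproduced by some string. By Lemma 6.3(1), its final working copies lie in $\mathcal C$. Lemma 6.4 gives the required walk. ∎

## 7 Computing Canonical States

We now prove Proposition 5.2. An advance of $\phi$ of cost $c$ is *affordable* if $|\phi|+c\le w$. Applying it means passing to $\phi\vee\lceil J\rceil$.

**Lemma 7.1.** *If $\phi<\theta$ have the same trace and $|\theta|\le|\phi|$, then $\phi$ has an advance $J$ with $\phi\vee\lceil J\rceil\le\theta$.*

*Proof.* Let $X$, $X'$, and $Z$ be the sets on which $(\phi,\theta)$ equals $(1,2)$, $(0,1)$, and $(0,2)$, respectively. They lie in $F$, and $|X'|\le|X|$.

A component of $F[Z]$ with no neighbor in $X'$ is an advance as required. So is a vertex of $X$ with at most one neighbor in $Z\cup X'$.

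If neither exists, contract each component of $F[Z]$ into a neighbor in $X'$. We get a nonempty forest on $X\cup X'$ in which every vertex of $X$ has at least two neighbors in $X'$. Counting edges gives $2|X|\le|X|+|X'|-1$, a contradiction. ∎

**Lemma 7.2.** *Suppose $\phi$ has no affordable advance. Then no walk of constant trace through states at least $\phi$ leads from $\phi$ to a state $\theta\ne\phi$ with $|\theta|\le|\phi|$.*

*Proof.* Otherwise, by Lemma 4.3, there is a monotone such walk. Choose it with $\theta$ minimal, and let $m=|\phi|$.

The first step cannot forget a vertex, since that would be an advance of cost $0$. Hence $m<w$, and so $\phi$ has no advance of the second kind at all. By minimality, all states of the walk other than $\phi$ and $\theta$ have order greater than $m$. Thus $|\theta|=m$.

Let $\eta$ have minimum order subject to $\phi<\eta\le\theta$. By (1), taking minima with $\eta$ turns our walk into a monotone walk from $\phi$ to $\eta$. So $\eta=\theta$, and no other state in this range has order at most $m$.

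Lemmas 7.1 and 4.6 now give $\theta=\phi\vee\lceil J\rceil$ for an advance $J$ of the first kind. The walk changes values only on $J$, so $\omega(J)\le w-m$. Thus $J$ is affordable, a contradiction. ∎

> **Algorithm 3 ($\mathsf{canon}$).**
> **Input:** A state $\phi$ of order at most $w$. **Output:** An equivalent state.
>
> 1. Apply affordable advances as long as possible, and call the result $\phi^+$.
> 2. Starting from $\phi^+$, apply affordable retreats as long as possible, and call the result $\phi^-$.
> 3. If $|\phi^-|=|\phi^+|$, output $\phi^+$. Otherwise, restart from $\phi^-$.

*Proof of Proposition 5.2.* An advance is a single vertex or a component of $F[\phi^{-1}(0)]$, so affordable advances can be found in polynomial time. Every restart decreases the order. Hence the algorithm runs in polynomial time, and Lemma 4.6 provides the walk.

Consider the last round. Let $m=|\phi^+|$, and let $\phi^-=\eta_0<\dots<\eta_r=\phi^+$ be the states visited in Step 2. All have order $m$. For either kind of retreat, every state between $\eta_{i-1}$ and $\eta_i$ has order at least $m$.

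For any state $\psi$, sorting the values at each vertex gives
$$|\psi|+\sum_{i=0}^r|\eta_i|=|\psi\wedge\eta_0|+\sum_{i=1}^r|(\psi\vee\eta_{i-1})\wedge\eta_i|+|\psi\vee\eta_r|.$$
Therefore
$$|\psi\wedge\phi^-|+|\psi\vee\phi^+|\le|\psi|+m. \tag{3}$$

Let $\psi$ move along a walk of constant trace that starts at $\phi^+$. Call $\psi\vee\phi^+$ *bad* if it differs from $\phi^+$ and has order at most $m$. Define this likewise for $\psi\wedge\phi^-$ and $\phi^-$.

As long as neither is bad, both have order at least $m$, and so at most $w$ by (3). A first bad state would thus be the last state of a walk that contradicts Lemma 7.2 or its mirror image. So neither is ever bad.

By (3), every $\psi$ equivalent to $\phi^+$ satisfies $|\psi|\ge|\psi\vee\phi^+|\ge m$, and $|\psi|=m$ implies $\psi\le\phi^+$. Hence $\phi^+$ is the greatest state among those of minimum order in its class. It depends only on that class. ∎

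## 8 Correctness and Running Time Analysis

**Proposition 8.1.** *Algorithm 1 runs in $2^{O(w+k)}\cdot n^{O(1)}$ time. It outputs a layout if $\omega(G)\le w$, and "no" otherwise.*

*Proof.* By Proposition 5.2, a path in $\Gamma$ from $\mathsf{canon}(\mathbf0)$ to $\mathsf{canon}(\mathbf2)$ expands to a walk from $\mathbf0$ to $\mathbf2$. Lemma 4.3 turns this walk into a layout.

Conversely, let $\omega(G)\le w$ and take the walk of Proposition 5.1. The trace changes only in steps at vertices of $S$, and each such step gives an edge of $\Gamma$. Between these steps all states are equivalent, so their canonical state does not change. Hence $\Gamma$ contains the required path.

The graph $\Gamma$ and the expanded walk have size $2^{O(w+k)}\cdot n^{O(1)}$, and all work is polynomial in this size. ∎

*Proof of Theorem 1.1.* Compute a minimum feedback vertex set $S$ by Theorem 3.2. Run Algorithm 1 for $w=1,2,\dots$ until it returns a layout. The bags of this layout form an optimal path decomposition.

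Adding $S$ to all bags of an optimal path decomposition of $F$ shows that $\omega(G)\le k+2+\log_3 n$. For all values of $w$ that we try, we thus have $2^{O(w+k)}\le2^{O(k)}\cdot n^{O(1)}$. ∎

## 9 Conclusion

Pathwidth can be computed in single exponential time in the feedback vertex number. Together with [18], this answers the question of Chapelle et al. [7] for both width measures. We have not optimized the constants, and both the base of the exponential and the degree of the polynomial are large.

In view of the hardness result for treewidth [12], the next parameters to study are the deletion distances to outerplanar graphs and to graphs of treewidth two. Our proof uses the forest in Theorem 3.1, in Lemma 7.1, and in the division into segments and twigs. Each of these would need a substitute.
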